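# Gravitational Couplings, Frozen M-Planes and Dedekind Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Chern-Simons couplings on all frozen ADE singularities of M-theory, the family of 6-planes whose simplest member is the $Sp$-type orientifold. A plane with 3-form flux $n/d$ carries a purely gravitational Chern-Simons term whose coefficient is the Dedekind sum $s(n,d)$. We obtain this term, including its normal bundle dependence, from a one-loop computation for the planes with a flat type IIB dual, and independently for every plane from anomaly inflow. When a plane crosses any fractional 5-brane, the jump in its couplings supplies exactly the missing part of the brane's anomaly. The one-loop method also gives an M-theory derivation of the couplings on all four orientifold 4-planes.

## 1. Introduction

D-branes and orientifold planes carry couplings between Ramond-Ramond potentials and curvature [1,2,3]. Mukhi and Suryanarayana [4] asked how these couplings change when a plane carries discrete flux. They proposed formulae for the $Sp$ and $SO$-odd planes, compared them with M-theory and F-theory, and studied their jump across a 5-brane. Henry-Labordère and Julia [5] added D-instanton corrections and proposed different values for the planes with RR flux. For perturbative orientifolds a general charge formula was later given in Ref. [6].

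In M-theory the question is larger. The $O6^+$ plane lifts to a frozen $D_4$ singularity [7]. It belongs to a family of singularities $\mathbb C^2/\Gamma$ labelled by a flux [8,9]

$$r=\int_{S^3/\Gamma}C=\frac nd \pmod 1,\qquad \gcd(n,d)=1 .\tag{1.1}$$

We call these frozen planes. Those of exceptional type have no perturbative orientifold description.

The couplings for $r=0$ were found in Refs. [10,11]. The closest earlier result for $r\neq0$ is due to Mekareeya, Ohmori, Shimizu and Tomasiello [12]. They computed the anomaly of whole M5-branes on a frozen plane, and their answer exhibits the coupling linear in $C$. In that configuration the same plane appears on both sides of the branes, so any coupling independent of $C$ cancels.

We show that such a coupling exists, and we determine it for every frozen plane. It is the Chern-Simons 7-form of

$$-\frac{s(n,d)}4\left(p_2-\frac14p_1^2+2\,c_2(R)\,p_1+12\,c_2(R)^2\right).\tag{1.2}$$

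Here $p_i$ are the Pontryagin forms of the world-volume, $R$ is the $SU(2)$ bundle of normal rotations, and

$$s(n,d)=\frac1{4d}\sum_{j=1}^{d-1}\cot\frac{\pi j}d\,\cot\frac{\pi jn}d\tag{1.3}$$

is the Dedekind sum. It vanishes for $d\le2$, which is why the term is absent on orientifolds.

With this term, inflow accounts for the anomaly of every fractional M5-brane, and we show that no other choice of couplings does so. We also find gravitational Chern-Simons terms in three seven-dimensional vacua with sixteen supercharges. Finally, we supply the M-theory origin of the coupling on the $SO$-odd 4-plane, which was left open in Ref. [4].

We work with differential forms and do not address torsion refinements. The known dualities and the known spectra of fractional branes are taken as input, and are stated where they are used.

## 2. Gravitational couplings on unfrozen planes

We describe a Chern-Simons term by its exterior derivative, integrated over a manifold of one higher dimension. With $G=dC$, the topological action of M-theory in the presence of a 6-plane is

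$$\frac S{2\pi}=\int_{Y_{12}}\Big(\frac16G^3-G\,X_8\Big)+\int_{Y_8}P .\tag{2.1}$$

Here $X_8=\frac1{48}(p_2-\frac14p_1^2)$ is evaluated on the full tangent bundle, and the 8-form $P$ is the coupling on the plane. We give $\mathbb C^2/\Gamma$ its complex orientation and $S^3/\Gamma$ the boundary orientation.

The transverse rotations are $SU(2)_L\times SU(2)_R$, with $\Gamma\subset SU(2)_L$. From now on $p_i$ refers to the directions along the plane. We write

$$c=c_2(R),\qquad \lambda=c+\frac14p_1,\qquad I_8=\frac1{48}\,(p_2-p_1\lambda).\tag{2.2}$$

The transverse bundle has Euler form $c_2(L)-c$ and first Pontryagin form $-2(c_2(L)+c)$. Hence

$$X_8=I_8-\frac1{12}\,c_2(L)\,\lambda .\tag{2.3}$$

A transverse hyperkähler region therefore contributes $\frac1{12}G\lambda$ times the integral of its Euler density. In these units a D6-brane and an $O6^-$ plane each contribute 1 [10].

For a gauge algebra with dual Coxeter number $h$, define the instanton density $f$ by $\mathrm{tr}_{\rm adj}F^2=4hf$. An unfrozen singularity of rank $\ell$ carries [11]

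$$P=G\wedge\Big[\frac1{12}\Big(\ell+1-\frac1{|\Gamma|}\Big)\lambda+f\Big].\tag{2.4}$$

The number $\ell+1-1/|\Gamma|$ is the Euler integral that collapses to the singular point.

## 3. Gravitational couplings on frozen planes

The allowed denominators in Eq. (1.1) and the corresponding gauge algebras are as follows [8,9]. An entry 0 denotes a completely frozen plane.

| $\Gamma$ | order | $d=1$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|---|---|
| $A_{k-1}$ | $k$ | $su(k)$ | | | | | |
| $D_k$ | $4k-8$ | $so(2k)$ | $sp(k-4)$ | | | | |
| $E_6$ | 24 | $e_6$ | $su(3)$ | 0 | | | |
| $E_7$ | 48 | $e_7$ | $so(7)$ | $su(2)$ | 0 | | |
| $E_8$ | 120 | $e_8$ | $f_4$ | $g_2$ | $su(2)$ | 0 | 0 |

We start with the four cases $(\Gamma,d)=(D_4,2),(E_6,3),(E_7,4),(E_8,6)$. Embed the singularity in an elliptic fibration with one fibre of type $I_0^*,IV^*,III^*,II^*$ respectively. According to Ref. [9], M-theory on this space is dual to type IIB on

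$$(\mathbb C\times S^1)/\mathbb Z_d ,\tag{3.1}$$

with no 7-branes. The generator rotates $\mathbb C$, shifts the circle and acts by a duality transformation. This background is smooth and flat, so its Chern-Simons terms can be computed in supergravity.

They arise from the Kaluza-Klein towers of the chiral fields, as in Ref. [13]. Let $\mathcal F=d\mathcal A$ be the first Chern form of the Kaluza-Klein bundle. If a chiral field has index density $\mathcal I$, its mode of momentum $k\ne0$ induces the term

$$\tfrac12\,\mathrm{sgn}(k)\,e^{k\mathcal F}\,\mathcal I .\tag{3.2}$$

This is the parity anomaly. Its extension to gravitini and self-dual tensors agrees with the five-dimensional loop computations in Ref. [14]. Sums over $k$ are zeta-regularized.

The gravitino, dilatino and self-dual 4-form of type IIB give

$$\mathcal I=\hat A\,\Big[(\mathrm{ch}\,T-1)-1-\tfrac14\,\mathrm{ch}\,S\Big]=-12X_8+\dots\tag{3.3}$$

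Here $T$ has rank 10 and $S$ is its Dirac spinor bundle. The terms of degree 0 and 4 cancel. Since $\sum_{k>0}k=-\frac1{12}$, the towers generate $\mathcal F\wedge X_8$ in nine dimensions. This reproduces the bulk term of Eq. (2.1), and fixes the sign in the duality map to be $\mathcal A=-\int_{T^2}C$.

It follows that $\oint\mathcal A=-n/d$ around the origin of $\mathbb C/\mathbb Z_d$. Equivalently, the group element that rotates $\mathbb C$ by $\theta=2\pi j/d$ acts on the Kaluza-Klein line bundle by $e^{in\theta}$.

Now set $G=0$, and fibre $\mathbb C$ over the world-volume with Chern form $2\xi$. The supercharges have charge $\pm\frac12$ under rotations of $\mathbb C$, so $c=-\xi^2$. Insert the $\mathbb Z_d$ projector in the sum over modes. Each nontrivial element contributes its fixed-point density $\mathcal I(\theta)$ at the origin [15], and the localized term is

$$P\big|_{G=0}=\frac1d\sum_{j=1}^{d-1}\mathcal I(\theta)\Big|_8\sum_{k\neq0}\tfrac12\mathrm{sgn}(k)e^{ikn\theta}
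=\frac1d\sum_{j=1}^{d-1}\mathcal I(\theta)\Big|_8\;\frac i2\cot\frac{n\theta}2 .\tag{3.4}$$

On the M-theory side the bulk 12-form vanishes when $G=0$, so all of this term belongs to the singularity.

Supersymmetry requires the duality transformation to act on the gravitino and dilatino by $e^{\pm i\theta/2}$ and $e^{\pm3i\theta/2}$. Pairing $\theta$ with $-\theta$ in Eq. (3.4) replaces these phases by cosines. With $y=2\xi+i\theta$, the fixed-point formula then gives

$$\mathcal I(\theta)=\frac{\hat A}{2\sinh\frac y2}\Big[(\mathrm{ch}\,T_8+2\cosh y-1)\cos\frac\theta2-\cos\frac{3\theta}2-\frac12\,\mathrm{ch}\,S_8\,\cosh\frac y2\Big],\tag{3.5}$$

where

$$\mathrm{ch}\,T_8=8+p_1+\frac{p_1^2-2p_2}{12},\qquad \mathrm{ch}\,S_8=16+2p_1+\frac{p_1^2+4p_2}{24}.$$

To expand this, put $\kappa=-i\cot\frac\theta2$ and $v(\xi)=\cosh\xi+\kappa\sinh\xi$. Then $\sinh\frac y2=iv\sin\frac\theta2$ and $\cosh\frac y2=iv'\sin\frac\theta2$. Through degree 8,

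$$\mathcal I(\theta)=\frac{\hat A}2\Big[\Phi-p_1\frac{v'-\kappa}v-\frac\kappa4\Big(p_2-\frac14p_1^2\Big)\Big],\qquad
\Phi=-\frac{8v'}v-\frac{4\kappa}{1-\kappa^2}\Big(v+\frac{2\kappa^2-3}v\Big).\tag{3.6}$$

Only even powers of $\xi$ enter the 8-form. The even parts are

$$\begin{aligned}
v&\to1+\tfrac12\xi^2+\tfrac1{24}\xi^4,\\
1/v&\to1+(\kappa^2-\tfrac12)\xi^2+(\kappa^4-\tfrac76\kappa^2+\tfrac5{24})\xi^4,\\
v'/v&\to\kappa-\kappa(1-\kappa^2)\xi^2+\kappa(1-\kappa^2)(\tfrac23-\kappa^2)\xi^4 .
\end{aligned}$$

To the order needed, these give $\Phi\to-3\kappa\xi^4$ and $(v'-\kappa)/v\to-\frac12\kappa\xi^2$. All higher powers of $\kappa$ cancel, leaving

$$\mathcal I(\theta)\Big|_8=\frac i2\cot\frac\theta2\;Z_8,\qquad
Z_8\equiv\frac14\Big(p_2-\frac14p_1^2+2cp_1+12c^2\Big)=12I_8+3c\lambda .\tag{3.7}$$

Substituting in Eq. (3.4) and using Eq. (1.3), we obtain $P|_{G=0}=-s(n,d)Z_8$.

In Section 5 we show, without using this computation, that the same expression holds on every frozen plane. The complete coupling is

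$$\boxed{\;P=G\wedge J-s(n,d)\,Z_8,\qquad J=\frac\chi{12}\lambda+\frac fd,\qquad \chi=\ell-11+\frac{12}d-\frac1{|\Gamma|}\;}\tag{3.8}$$

The 4-form $J$ is the one that appears in Ref. [12]. The second term is the new coupling. Its coefficient is independent of $\Gamma$, is odd under $r\to-r$, and takes the following values.

| $r$ | 0 | 1/6 | 1/5 | 1/4 | 1/3 | 2/5 | 1/2 |
|---|---|---|---|---|---|---|---|
| $s$ | 0 | 5/18 | 1/5 | 1/8 | 1/18 | 0 | 0 |

Eq. (3.8) also says that there is no $G^2$ term, and that the gauge field enters only through $G\wedge f$.

## 4. Consistency with Dualities

We begin in seven dimensions. By Eqs. (2.4) and (3.8), freezing lowers the coefficient of $\frac1{12}G\lambda$ by $12(1-1/d)$. For $d=2,3,4,6$ this is $6,8,9,10$. These are the Euler numbers of the fibres $I_0^*,IV^*,III^*,II^*$. The total $G\lambda$ coupling of each elliptic surface therefore vanishes, as expected of the flat, braneless background (3.1).

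An $O6^-$ plane with four D6-branes carries 5 units, so freezing leaves $5-6=-1$ on the $O6^+$ plane. This is the perturbative answer: the couplings come from crosscap amplitudes [3], and the two planes have crosscaps of opposite sign [6]. It differs from the value 5 proposed in Ref. [4] and adopted in Ref. [5], which counts only the curvature of the $D_4$ geometry.

Next take M-theory on a K3 surface with frozen points of flux $n_i/d_i$, and set $c=0$. Summing over the smooth region and all singular points gives

$$P_{K3}=G\wedge\Big(\frac{\chi_{\rm tot}}{48}\,p_1+\sum_i\frac{f_i}{d_i}\Big)-\nu\,I_8,\tag{4.1}$$

$$\chi_{\rm tot}=24-12\sum_i\Big(1-\frac1{d_i}\Big),\qquad \nu=12\sum_is(n_i,d_i).$$

The vacua with two frozen points of flux $\pm n/d$ are dual to heterotic $\mathbb Z_d$ orbifolds [8]. For these, $\chi_{\rm tot}=24/d$ and $\nu=0$. With a gauge field on an additional unfrozen singularity, Eq. (4.1) becomes $\frac1dG\wedge(\frac12p_1+d\,f)$. The bracket is the source in the heterotic Bianchi identity for a current algebra of level $d$, as required.

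The case $d=2$ is the CHL string, and it explains the discrepancy above. The gravitational term in the Bianchi identity is unchanged by the orbifold, as argued in Ref. [4]. However, the D-branes now realize level 2. Relative to their fixed coupling $G\wedge f$, the gravitational coupling is halved. Six $O6^-$ planes, two $O6^+$ planes and eight D6-branes indeed give $6-2+8=12$.

Ref. [8] also contains four vacua dual to F-theory on $(T^4\times S^1)/\mathbb Z_d$. For these we find:

| singularities | fluxes | $\chi_{\rm tot}$ | $\nu$ |
|---|---|---|---|
| $D_4^4$ | 1/2, 1/2, 1/2, 1/2 | 0 | 0 |
| $E_6^3$ | 1/3, 1/3, 1/3 | 0 | 2 |
| $D_4E_7^2$ | 1/2, 1/4, 1/4 | 0 | 3 |
| $D_4E_6E_8$ | 1/2, 1/3, 1/6 | 0 | 4 |

The fractional coefficients add up to integers. The last three vacua thus have a gravitational Chern-Simons term, although $G$ vanishes on the smooth part of the K3 surface.

In five dimensions, Eq. (3.2) can be applied to the M-theory lifts of the orientifold 4-planes [16]. We keep only the tangent bundle. A tower in which momentum $k$ has weight $w_k=w_{-k}$ contributes $\big(\sum_{k>0}kw_k\big)\,\mathcal F\wedge\mathcal I|_4$. For an M5-brane,

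$$\mathcal I=2\hat A-\tfrac14\hat A\,\mathrm{ch}\,S=-\tfrac14p_1+\dots,$$

and $w_k=1$ gives the D4-brane coupling, of magnitude $\frac1{48}$.

We also need the fixed-point density of the bulk fields under the reflection of $\mathbb R^5$. It is $\frac1{32}$ of the density of the untwisted spectrum on $T^5/\mathbb Z_2$, which is $(2,0)$ supergravity with five tensor multiplets [17]. The self-dual and anti-self-dual tensors cancel, leaving

$$\tfrac1{32}\big[-2\hat A\,(\mathrm{ch}\,T-1)+10\hat A\big]=-\tfrac1{16}p_1+\dots$$

This is one quarter of the M5-brane value. In units of the D4-brane coupling, the four planes now give the following.

- $O4^-$ lifts to $\mathbb R^5/\mathbb Z_2\times S^1$. Here $w_k=1$, and the coupling is $\frac14$.
- The $SO$-odd plane lifts to $(\mathbb R^5\times S^1)/\mathbb Z_2$, with a half-shift on the circle. The reflection is then weighted by $w_k=(-1)^k$. Since $\sum(-1)^kk=-\frac14$, the coupling is $\frac34$.
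- $O4^+$ is the first background with a mirror pair of M5-branes, whose tensor multiplet changes sign around the circle. Since $\sum(k-\frac12)=\frac1{24}$, the coupling is $\frac14-\frac12=-\frac14$.
- The exotic $Sp$ plane is the second background with one M5-brane at its core. The reflection reverses its tensor multiplet, so only odd momenta survive. Since $\sum_{k\ \rm odd}k=\frac1{12}$, the coupling is $\frac34-1=-\frac14$.

The $O4^\pm$ values agree with the crosscap. For the $SO$-odd plane, $\frac34\times(-\frac1{48})=-\frac1{64}$. This is the value proposed in Ref. [4], rather than the value zero of Ref. [5].

## 5. Intersecting Planes and Branes

We now derive Eq. (3.8) for all planes. An M5-brane on $\mathbb C^2/\Gamma$ splits into fractions [18]. Each fraction is a wall in the 6-plane, across which $r$ increases to the next allowed value [9,12,19].

Consider $N$ successive walls separating fluxes $r_0<r_1<\dots<r_N$, regarded as real numbers. Consecutive fluxes are neighbours in a Farey sequence, so wall $w$ has charge

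$$q_w=r_w-r_{w-1}=\frac1{d_{w-1}d_w}.\tag{5.1}$$

We write $Q=r_N-r_0$ and $m_w=q_w|\Gamma|$.

**The anomaly of the branes.** Each wall carries a tensor multiplet, and hypermultiplets in a representation $\rho$ listed in the table below. The gauge field on each side contributes half the anomaly of a six-dimensional vector multiplet. The one-loop anomaly of a wall is therefore

$$I_w=I_{\rm ten}+I_{\rm hyp}+\tfrac12(I_{\rm vec}+I'_{\rm vec}),\tag{5.2}$$

where, with $\hat A_8=(7p_1^2-4p_2)/5760$,

$$\begin{aligned}
I_{\rm ten}&=\frac{c^2}{24}+\frac{cp_1}{48}+29\hat A_8-\frac{p_1^2}{32},\\
I_{\rm hyp}&=\frac{\mathrm{tr}_\rho F^4}{24}+\frac{p_1\,\mathrm{tr}_\rho F^2}{48}+\hat A_8\dim\rho,\\
I_{\rm vec}&=-\frac{\mathrm{tr}_{\rm adj}F^4}{24}-hf\Big(c+\frac{p_1}{12}\Big)-\Big(\frac{c^2}{24}+\frac{cp_1}{48}+\hat A_8\Big)\dim\mathfrak g .
\end{aligned}$$

The $N-1$ finite segments add a Green-Schwarz term, so the total is [11]

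$$I_{\rm tot}=\sum_wI_w+\frac12(\eta^{-1})_{ij}I^iI^j,\qquad
I^i=\eta^{ii}f_i-f_{i-1}-f_{i+1}+\frac{\eta^{ii}-2}4\,p_1+h_i\,c .\tag{5.3}$$

Here $h_i=1$ on a segment with no gauge algebra. The matrix $\eta$ is tridiagonal, with $\eta^{i,i+1}=-1$. Starting from $r=0$, its diagonal repeats the following patterns [18]:

$$A:\ 2\qquad D:\ 4,1\qquad E_6:\ 6,1,3,1\qquad E_7:\ 8,1,2,3,2,1\qquad E_8:\ 12,1,2,2,3,1,5,1,3,2,2,1.$$

In every case $\eta^{ii}=(d_{i-1}+d_{i+1})/d_i$.

**The inflow.** Surround the walls by $S^4/\Gamma$, which meets the two outer planes at its poles. Let $e_3$ be the angular form of unit integral on $S^3/\Gamma$. The normal Euler form is $-c$, so $de_3=|\Gamma|c$. The flux is then

$$G=G_0+d(r\,e_3)=\gamma(r)+dr\wedge e_3,\qquad \gamma(r)=G_0+r|\Gamma|c .$$

Here $G_0$ is a closed 4-form along the walls, and $r$ interpolates between $r_0$ and $r_N$ from one pole to the other. Integrating Eq. (2.1) over $S^4/\Gamma$, the anomaly that inflow cancels is

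$$\Omega=\int_{r_0}^{r_N}dr\,\Big(\frac12\gamma(r)^2-I_8\Big)-P_N\big(\gamma(r_N)\big)+P_0\big(\gamma(r_0)\big).\tag{5.4}$$

The field $G_0$ sources only the centre-of-mass tensor. The Green-Schwarz term of that tensor is a perfect square, and it is not included in Eq. (5.3). Removing it amounts to extremizing over $G_0$, as in Ref. [20]. Anomaly cancellation thus requires

$$\mathop{\rm ext}_{G_0}\Omega=I_{\rm tot}.\tag{5.5}$$

We claim that, given Eq. (2.4), this holds for all chains of walls if and only if the couplings are those of Eq. (3.8).

**Uniqueness.** The most general 8-form built from $G$ and characteristic forms is $P=\frac a2G^2+GJ+K$, with $a$ a constant. It depends on the flux only modulo 1. Take $r_0=0$ and $r_N=Q=\frac nd+M$, with $M$ a large integer. Then

$$\mathop{\rm ext}\Omega=\Big(\frac{Q^3}{24}-\frac{aQ^2}8\Big)|\Gamma|^2c^2-QI_8-\frac{Q|\Gamma|}2c\,(J_0+J)-K-\frac{\big(J-J_0+\frac12aQ|\Gamma|c\big)^2}{2(Q-a)} .\tag{5.6}$$

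Eq. (5.5) prescribes this for every $M$. In the expansion at large $Q$, the $Q^2$ term fixes $a$. The $Q$ term then fixes $J$, and the constant term fixes $K$. There is therefore at most one solution.

**A single wall.** Let the denominators on the two sides be $d$ and $d'$, and put $\delta=d'-d$ and $\mu=q\delta^2$. With the couplings (3.8), Eq. (5.5) becomes

$$I_w=\frac{qm^2}{24}c^2-qI_8-\frac m2\,c\,(J+J')-\frac{(J'-J)^2}{2q}+(s'-s)Z_8 .\tag{5.7}$$

Because $n'd-nd'=1$, we have $s(n',d')=s(d,d')$ and $s(n,d)=-s(d',d)$. Dedekind's reciprocity law [21] then gives

$$12(s'-s)=\frac d{d'}+\frac{d'}d+\frac1{dd'}-3=\mu+q-1 .\tag{5.8}$$

Eq. (5.7) is now symmetric in the two sides, so we need only consider unordered pairs $(d,d')$.

First switch off the gauge fields. Let $H=\dim\rho$, let $D$ be the mean dimension of the two gauge algebras, and let $E=\frac12|\Gamma|(\chi+\chi')$. The left side of Eq. (5.7) is

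$$(29+H-D)\hat A_8-\frac{p_1^2}{32}+(1-D)\Big(\frac{cp_1}{48}+\frac{c^2}{24}\Big).$$

Using $(J'-J)^2/q=\mu\lambda^2$ and Eq. (5.8), the right side is

$$30(1-\mu)\hat A_8-\frac{p_1^2}{32}+(3q-2-10\mu-qE)\frac{cp_1}{48}+(qm^2+6q-6-6\mu-2qE)\frac{c^2}{24}.$$

These agree precisely when

$$dd'H=m^2-16\delta^2,\qquad dd'(D+1)=m^2+14\delta^2,\qquad E=m^2+4\delta^2+3-4dd' .\tag{5.9}$$

The table lists all the walls. Each row satisfies the three equations.

| $\Gamma$ | $(d,d')$ | $\rho$ | $m$ | $H$ | $D$ | $E$ |
|---|---|---|---|---|---|---|
| $A_{k-1}$ | (1,1) | $(k,\bar k)$ | $k$ | $k^2$ | $k^2-1$ | $k^2-1$ |
| $D_k$ | (1,2) | $\frac12(2k,2k-8)$ | $2k-4$ | $2k(k-4)$ | $2k^2-8k+14$ | $4(k-2)^2-1$ |
| $E_6$ | (1,3) | none | 8 | 0 | 39 | 71 |
| $E_6$ | (3,2) | none | 4 | 0 | 4 | −1 |
| $E_7$ | (1,4) | none | 12 | 0 | 133/2 | 167 |
| $E_7$ | (4,3) | none | 4 | 0 | 3/2 | −25 |
| $E_7$ | (3,2) | $\frac12(2,8)$ | 8 | 8 | 12 | 47 |
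| $E_8$ | (1,6) | none | 20 | 0 | 124 | 479 |
| $E_8$ | (6,5) | none | 4 | 0 | 0 | −97 |
| $E_8$ | (5,4) | $\frac12(2)$ | 6 | 1 | 3/2 | −37 |
| $E_8$ | (4,3) | $\frac12(2,7)$ | 10 | 7 | 17/2 | 59 |
| $E_8$ | (3,5) | none | 8 | 0 | 7 | 23 |
| $E_8$ | (5,2) | none | 12 | 0 | 26 | 143 |

Now restore the gauge fields. When both algebras are nontrivial, the right side of Eq. (5.7) contains $ff'$, and the hypermultiplets in the table give the same term on the left.

For the remaining terms, consider the algebra on the side with denominator $d$. View $\rho$ as a representation of this algebra, with $\mathrm{tr}_\rho F^2=4tf$. Its field strength enters the right side as

$$-\frac m{2d}\,cf-\frac{\delta}d\,\lambda f-\frac{d'}{2d}f^2 .$$

Matching the $cf$, $p_1f$ and quartic terms requires

$$dh=m+2\delta,\qquad d(h-2t)=6\delta,\qquad \mathrm{tr}_{\rm adj}F^4-2\,\mathrm{tr}_\rho F^4=\frac{24d'}d f^2 .\tag{5.10}$$

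There are seven cases without matter. Labelled by $(d,d')$, they are

$$e_6\,(1,3),\quad su(3)\,(2,3),\quad e_7\,(1,4),\quad su(2)\,(3,4),\quad e_8\,(1,6),\quad g_2\,(3,5),\quad f_4\,(2,5).$$

Each has $m=4\delta$ and $h=6\delta/d$. These algebras obey $\mathrm{tr}_{\rm adj}F^4=4(h+6)f^2$, so Eq. (5.10) holds.

For the cases with matter, the standard trace identities [11] give the following values, which again satisfy Eq. (5.10).

| algebra | $(d,d')$ | $m$ | $h$ | $t$ | $\mathrm{tr}_{\rm adj}F^4-2\,\mathrm{tr}_\rho F^4$ |
|---|---|---|---|---|---|
| $su(k)$ | (1,1) | $k$ | $k$ | $k/2$ | $24f^2$ |
| $so(2k)$ | (1,2) | $2k-4$ | $2k-2$ | $k-4$ | $48f^2$ |
| $sp(k-4)$ | (2,1) | $2k-4$ | $k-3$ | $k/2$ | $12f^2$ |
| $su(2)$ | (3,2) | 8 | 2 | 2 | $16f^2$ |
| $so(7)$ | (2,3) | 8 | 5 | 1 | $36f^2$ |
| $su(2)$ | (4,5) | 6 | 2 | 1/4 | $30f^2$ |
| $su(2)$ | (4,3) | 10 | 2 | 7/4 | $18f^2$ |
| $g_2$ | (3,4) | 10 | 4 | 1 | $32f^2$ |

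This establishes Eq. (5.7) for every wall.

**A chain of walls.** Eq. (5.4) is additive over walls. Completing the square for each one and using Eq. (5.7), we get

$$\Omega=\sum_w\Big[I_w+\frac{q_w}2(G_0-b_w)^2\Big],\qquad b_w=\frac{J_w-J_{w-1}}{q_w}-\frac{r_{w-1}+r_w}2\,|\Gamma|c .$$

Regard $B=(\sqrt{q_w}\,b_w)$ as a vector in $\mathbb R^N$, with orthonormal basis $\epsilon_w$. Extremizing over $G_0$ leaves $\sum_wI_w$ plus half the square of the projection of $B$ orthogonal to $(\sqrt{q_w})$. That orthogonal subspace has the basis

$$u_i=\frac1{d_i}\Big(\frac{\epsilon_i}{\sqrt{q_i}}-\frac{\epsilon_{i+1}}{\sqrt{q_{i+1}}}\Big),\qquad i=1,\dots,N-1 .$$

By Eq. (5.1), $u_i\cdot u_j=\eta^{ij}$. Hence

$$\mathop{\rm ext}\Omega=\sum_wI_w+\frac12(\eta^{-1})_{ij}(u_i\cdot B)(u_j\cdot B).$$

Since $J_i$ equals $(\lambda+f_i)/d_i$ up to a term independent of $i$,

$$u_i\cdot B=\frac{b_i-b_{i+1}}{d_i}=\eta^{ii}f_i-f_{i-1}-f_{i+1}+(\eta^{ii}-2)\lambda+\frac{m_i+m_{i+1}}{2d_i}\,c .$$

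This equals $I^i$ provided

$$h_i=\eta^{ii}-2+\frac{m_i+m_{i+1}}{2d_i}.\tag{5.11}$$

For a nontrivial gauge algebra, Eq. (5.11) is the average of the first relation in Eq. (5.10) over the two adjacent walls. On the completely frozen segments the last term of Eq. (5.11) is 2 when $\eta^{ii}=1$, and it is 1 for $r=\pm\frac15$, where $\eta^{ii}=2$. In both cases $h_i=1$, as required. This proves Eq. (5.5) and completes the derivation of Eq. (3.8).

**Consequences.** The superconformal theory on coincident fractional branes between any two planes has the anomaly

$$\begin{aligned}
I_{\rm SCFT}={}&\frac{Q^3|\Gamma|^2}{24}c^2-QI_8-\frac{Q|\Gamma|}2c\,(J_0+J_N)-\frac{(J_N-J_0)^2}{2Q}\\
&+(s_N-s_0)Z_8-I_{\rm ten}-\frac12\big(I_{{\rm vec},0}+I_{{\rm vec},N}\big).
\end{aligned}\tag{5.12}$$

These polynomials can also be computed on the tensor branch [11,22]. Eq. (5.12) gives them all in one formula and identifies their eleven-dimensional origin. For integer $Q$ the Dedekind sums cancel, and we are back in the cases treated in Refs. [11,12].

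As an example, take $\Gamma=E_8$, $r_0=0$ and $r_N=\frac15$, with the gauge field switched off. Eq. (5.12) gives

$$\frac{13}{24}c^2-\frac{11}{48}cp_1+29\hat A_8 ,$$

which is the anomaly of the E-string theory. Without the term $\frac15Z_8$, the coefficients of $c^2$, $cp_1$, $p_1^2$ and $p_2$ would all be wrong.

The derivation in this section used the spectra of six-dimensional theories, while that of Section 3 used the chiral fields of type IIB supergravity. Where both apply, they agree in sign and in all four coefficients of $Z_8$. For the partially frozen planes and for $d=5$, the type IIB duals contain 7-branes, and our derivation of Eq. (3.8) rests on inflow alone.
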